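# A short proof of the higher order boundary Harnack principle in Dini domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeon and Vita proved Schauder estimates for $\operatorname{div}(x_n^a(A\nabla w+F))=0$ with Dini type data, and deduced a higher order boundary Harnack principle. We give a short proof of both theorems, for every order and every $a>-1$, with one Dini condition fewer. The gradient estimate is a single telescoping sum, which is the same at all points, near the boundary or not. The regularity proof uses only energy estimates and interior estimates for equations with smooth coefficients.

## 1. Results

Let $n\ge2$, $x=(x',x_n)$ and $\Sigma=\{x_n=0\}$. For a ball $B$, put $B^+=B\cap\{x_n>0\}$. Coefficient matrices satisfy $A\xi\cdot\xi\ge|\xi|^2/\Lambda$ and $|A|\le\Lambda$.

As in [JV], a *modulus* is a continuous nondecreasing function $\omega$ on $[0,1]$ that vanishes exactly at $0$, with $\omega(t)t^{-\alpha}$ nonincreasing for some $\alpha\in(0,1)$. We set $\omega(t)=\omega(1)$ for $t>1$. For $t\le1$ put
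$$J\omega(t)=\int_0^t\frac{\omega(s)}s\,ds=\int_0^1\frac{\omega(st)}s\,ds .$$
The modulus is *$j$-Dini* if $J^j\omega(1)<\infty$, and *Dini* if it is $1$-Dini. If $\omega$ is $j$-Dini with $j\geq1$, then $J\omega$ is a $(j-1)$-Dini modulus with the same $\alpha$, and
$$\omega(1)t^\alpha\le\omega(t)\le J\omega(t)\qquad(0\le t\le1).$$

**Theorem A.** *Let $a>-1$, $k\ge0$, and $A,F\in C^{k,\omega}(B_1^+)$ with $\omega$ Dini. Suppose that $w\in H^1(B_1^+,x_n^adx)$ satisfies*
$$\int_{B_1^+}x_n^a(A\nabla w+F)\cdot\nabla\phi\,dx=0\qquad\text{for all }\phi\in C_c^\infty(B_1).$$
*Then, for every $r<1$,*
$$\|w\|_{C^{k+1,J\omega}(B_r^+)}\le C\big(\|w\|_{L^2(B_1^+,x_n^adx)}+\|F\|_{C^{k,\omega}(B_1^+)}\big),$$
*where $C$ depends on $n,\Lambda,a,k,\omega,r$ and a bound for $\|A\|_{C^{k,\omega}}$. Moreover $(A\nabla w+F)\cdot e_n=0$ on $\Sigma\cap B_1$.*

Now let $\gamma$ be a $C^{k+1,\omega}$ function on $\{|x'|<1\}$ with $\gamma(0)=0$. Put
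$$d(x)=x_n-\gamma(x'),\qquad \Omega_r=B_r\cap\{d>0\},\qquad\Gamma=B_1\cap\{d=0\},$$
and let $\nu$ be the outer unit normal on $\Gamma$. Let $A,f,g\in C^{k,\omega}(\Omega_1)$, with $A$ symmetric and
$$\|A\|_{C^{k,\omega}}+\|\gamma\|_{C^{k+1,\omega}}+\|g\|_{C^{k,\omega}}\le L_1 .$$
Let $u,v\in H^1(\Omega_1)$ satisfy
$$-\operatorname{div}(A\nabla v)=f,\quad-\operatorname{div}(A\nabla u)=g,\quad u>0\ \text{ in }\Omega_1,\qquad u=v=0,\quad\partial_\nu u<0\ \text{ on }\Gamma .$$

**Theorem B.** *Let $k\geq0$, let $\omega$ be $2$-Dini, and put $\sigma=J^2\omega$. Then $w=v/u$ belongs to $C^{k+1,\sigma}(\Omega_r)$ for every $r<1$, and*
$$2\,\partial_\nu u\,(A\nabla w\cdot\nu)+f-gw=0\quad\text{on }\Gamma .$$
*Suppose that $r<R\le1$, that $\|u\|_{L^2(\Omega_R)}\le L_2$, and that $u\ge\lambda d$ on an open set $U\subset\Omega_r$, with $\lambda>0$. Then*
$$\|w\|_{C^{k+1,\sigma}(U)}\le C\big(\|v\|_{L^2(\Omega_R)}+\|f\|_{C^{k,\omega}(\Omega_1)}\big),\tag{1}$$
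*where $C$ depends on $n,\Lambda,k,\omega,r,R,L_1,L_2,\lambda$. The set $U=\Omega_r$ is admissible for some $\lambda>0$.*

In the corollary, constants depend on $n,\Lambda,k,\omega,L_1$ and on the quantities shown.

**Corollary C.** *In Theorem B, let $\lambda=\inf_{\Omega_{1/2}}u/d$.*

*(a) Suppose $\|u\|_{L^2(\Omega_1)}\le L_2$ and $|\partial_\nu u|\ge L_3>0$ on $\Gamma\cap B_{3/4}$. Then (1) holds with $R=1$ and $C=C(L_2,L_3)$ on $U=\Omega_{1/2}\cap\{d<\delta\}$, for some $\delta=\delta(L_2,L_3)>0$. It holds on all of $\Omega_{1/2}$ with $C=C(L_2,\lambda)$, and with $C=C(L_2,L_3)$ if $g\ge0$.*

*(b) Suppose $|\nabla\gamma|\le1$, $u(e_n/2)=1$ and $v>0$. Then*
$$\|w\|_{C^{k+1,\sigma}(\Omega_{1/2})}\le C(\lambda)\big(w(e_n/2)+\|f\|_{C^{k,\omega}(\Omega_1)}\big).$$
*If $g\ge0$, the constant is independent of $\lambda$.*

### Relation to the theorems of Jeon and Vita

For $j$-Dini data, [JV, Theorem 1.8] requires $j\ge2$ and gives a $(j-2)$-Dini modulus. Theorem A requires $j\ge1$ and gives a $(j-1)$-Dini modulus. Likewise, [JV, Theorem 1.6] requires $j\ge3$ and gives $j-3$, while Theorem B requires $j\ge2$ and gives $j-2$.

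The two estimates in [JV, Theorem 1.6] are printed on $\Omega_{1/2}$ with no dependence on $\lambda$ and no sign condition on $g$. **In that form they are false.** Take $A=I$, $\gamma=0$, $v=x_n$ and
$$u=c\,x_n\big((x_n-\tfrac14)^2+\varepsilon\big),\qquad c=2/(\tfrac1{16}+\varepsilon).$$
Then $u(e_n/2)=1$ and $|\partial_\nu u|=2$ on $\Gamma$. All norms of $u$ and $g$ stay bounded as $\varepsilon\to0$, but $w(e_n/4)\ge1/(32\varepsilon)$.

A normalization such as $|\nabla\gamma|\le1$, available after a rotation and a dilation, is also needed in (b). Without it, two components of $\Omega_1$ may meet $B_{1/2}$, and a harmonic $v$ can be multiplied by a large constant on one of them. Corollary C gives the estimates of [JV] with these corrections.

### Previous proofs

For Hölder data the principle is due to De Silva and Savin [DS1]. They approximate $v$ by $u$ times a polynomial, using compactness and classical Schauder theory. Vita [V] recently developed this method for nodal sets. Terracini, Tortone and Vita [TTV], and Zhang [Z], introduced the proof through the degenerate equation for $v/u$.

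I know of two methods that reach Dini data.

- Jeon and Vita [JV] iterate affine approximations at boundary points. They apply the theorem of Dong, Escauriaza and Kim [DEK] on interior balls, analyse the resulting moduli, and join the estimates by chains of balls. They also use the Hölder theory of [TTV].
- Dong, Jeon and Vita [DJV] obtain $C^{k+1}$ regularity under the weaker hypothesis of Dini mean oscillation. They use weighted weak type $(1,1)$ estimates, an $L^p$ excess with $p<1$ that has different interior and boundary definitions, and an approximation argument. A further Campanato argument treats $u/x_n$. Dong and Jeon [DJ] extend the weighted estimate to parabolic systems and record a modulus of the type in Theorem A.

Both methods quote the regularity of the weighted equation with constant coefficients, for example from [DP].

### What is new

The contribution is the proof. It uses none of the results just listed. I do not reprove the mean oscillation theorems of [DJV, DJ].

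The earlier arguments split into boundary and interior cases because, for $a\ne0$, a general affine function does not solve the homogeneous frozen equation. So one cannot subtract the tangent plane at an interior point. However, the *difference of two frozen solutions* always solves that equation. Summing such differences treats all points and scales at once, with no smallness assumption and no a priori regularity. The same lines prove the Dirichlet estimate needed for $u$ and $v$.

The telescoping device is X.-J. Wang's, from the uniformly elliptic setting [W]; see also Y. Y. Li [L]. Recovering normal derivatives from the flux is an idea used in [DP, TTV, JV]. The equation for the ratio comes from [TTV, Z].

Sections 2–5 prove Theorems A and B. Section 6 only tracks the constants for Corollary C.

## 2. Setting

Let $d\mu=x_n^a\,dx$. In Sections 2–4, all balls have centre in $\{x_n\ge0\}$. Write
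$$\|h\|_B=\Big(\frac1{\mu(B^+)}\int_{B^+}|h|^2\,d\mu\Big)^{1/2}.$$
Since $\mu(B_r^+(z))$ is comparable to $r^n(z_n+r)^a$,
$$\|h\|_{B'}\le C\|h\|_B\quad\text{if $B'\subset B$ has at least half the radius of $B$.}\tag{2}$$

We treat two problems together.

- **(N)** Here $a>-1$. The spaces $H(B)$ and $H_0(B)$ are the closures of $C^\infty(\overline{B^+})$ and $C_c^\infty(B)$ in the norm $\|h\|_B+\|\nabla h\|_B$. Thus $H(B_1)$ is the space in Theorem A.
- **(D)** Here $a=0$. The space $H(B)$ consists of the functions in $H^1(B^+)$ with zero trace on $B\cap\Sigma$, and $H_0(B)=H_0^1(B^+)$.

A *solution in $B$* is a function $w\in H(B)$ whose *flux* $V=A\nabla w+F$ satisfies $\int_{B^+} V\cdot\nabla\phi\,d\mu=0$ for all $\phi\in H_0(B)$. It is also a solution in every ball contained in $B$.

The weight does not depend on $x'$, so the following facts have their usual proofs.

1. *Existence.* For each $h\in H(B)$ there is a solution in $h+H_0(B)$. This is the Lax–Milgram theorem. Poincaré's inequality on $H_0(B)$ follows by integrating in $x_1$.
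2. *Caccioppoli's inequality.* Testing with $\eta^2w$ bounds $\nabla w$ in $L^2(\mu)$, on a smaller concentric ball, by the $L^2(\mu)$ norms of $w$ and $F$.
3. *Tangential derivatives.* If $A,F$ are Lipschitz and $i<n$, then $\partial_iw$ is a solution in smaller concentric balls, with $F$ replaced by $\partial_iF+(\partial_iA)\nabla w$. Indeed, the difference quotients are bounded in $H$ by fact 2, and one passes to a weak limit.

We recover normal derivatives from
$$A_{nn}\,\partial_nw=V_n-F_n-\sum_{i<n}A_{ni}\,\partial_iw,\qquad A_{nn}\ge1/\Lambda.\tag{3}$$

For $b>-1$ and $B$ centred on $\Sigma$, put
$$M_bh(x)=\int_0^1s^b\,h(x',sx_n)\,ds .$$
The maps $x\mapsto(x',sx_n)$ send $B^+$ into itself and do not increase distances. Differentiating under the integral therefore shows that $M_b$ is bounded on every space $C^{k,\omega}(B^+)$.

**Lemma 1.** *Let $w$ solve (N) in a ball $B$ centred on $\Sigma$, with $V$ continuous in $B^+$. Put $G=-\sum_{i<n}\partial_iV_i$.*

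*(a) If $V$ extends continuously to $B\cap\Sigma$, then $V_n=0$ there.*

*(b) If $G\in L^1(B^+,\mu)$, then almost everywhere*
$$V_n=x_nM_aG,\qquad\partial_nV_n=G-aM_aG.\tag{4}$$

*Proof.* Test with $\phi(x')\eta(x_n)$ and let $\eta$ tend to the indicator of $[-t,t]$. Whenever $\operatorname{supp}\phi\times[-t,t]\subset B$, this gives
$$\int V_n(x',t)\,\phi\,dx'=\int_0^t\Big(\frac st\Big)^a\int\sum_{i<n}V_i(x',s)\,\partial_i\phi\,dx'\,ds .$$
In case (a) the right side is $O(t)$. In case (b), integration by parts in $x'$ gives the first identity. The second follows because the equation reads $\partial_nV_n+aV_n/x_n=G$. ∎

For (D), in any ball, the equation itself says $\partial_nV_n=G$. This is the second identity in (4) with $a=0$.

## 3. Constant coefficients

**Lemma 2.** *Let $h$ solve (N) or (D) in $B_r(z)$, with $A$ constant and $F=0$. Then*
$$|\nabla h|+r|D^2h|\le C(n,a,\Lambda)\,\|\nabla h\|_{B_r(z)}\quad\text{in }B^+_{r/2}(z).$$

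*Proof.* By (2), it suffices to prove the bound at the centre $z$, with $z_n>0$. By scaling and translation, assume $r=2$, $z'=0$ and $\|\nabla h\|_{B_2(z)}\le1$.

Away from $\Sigma$, the function $h$ solves
$$\operatorname{div}(A\nabla h)+(a/x_n)(A\nabla h)_n=0,$$
so it is smooth there. If $z_n\ge1/2$, interior estimates in $B_{1/4}(z)$ give the result.

Let $z_n<1/2$. Then $h$ is a solution in $B_1$, and $\|\nabla h\|_{B_1}\le C$. In case (D), a linear change of variables and odd reflection make $h$ harmonic, and the result follows.

Consider (N). By facts 2 and 3, every tangential derivative $\partial_{x'}^\beta h$ is a solution in $B_{3/4}$, with $\|\nabla\partial^\beta_{x'}h\|_{B_{3/4}}\le C_\beta$. For $0<t\le1/2$ put
$$S_\ell(t)=\sup\big\{|\nabla\partial_{x'}^\beta h(x',t)|:\ |x'|<\tfrac12,\ |\beta|\le\ell\big\}.$$
Sobolev's inequality in $x'$ gives $\int_0^{1/2}S_\ell(t)^2\,t^a\,dt\le C_\ell$. Interior estimates give $S_\ell(1/2)\le C_\ell$.

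Estimate the tangential gradient of $\partial^\beta_{x'}h$ by integrating down from height $1/2$, and its normal flux by the first identity in (4). By (3),
$$S_\ell(t)\le C_\ell\Big(1+\int_t^{1/2}S_{\ell+1}(s)\,ds+\int_0^t\Big(\frac st\Big)^aS_{\ell+1}(s)\,ds\Big).\tag{5}$$
By Cauchy–Schwarz, $S_\ell(t)\le C_\ell\, t^{-p}$ for all $\ell$, with $p=(a+1)/2$. If such a bound holds for all $\ell$ with some $p\in(0,a+1)$, then (5) gives it with $\max(p-\frac12,0)$ in place of $p$. After finitely many steps we reach $p=0$.

Thus $S_1\le C$. This bounds $\nabla h$ and all second derivatives except $\partial_n^2h$. The second identity in (4) bounds $\partial_nV_n$, and then (3) bounds $\partial_n^2h$. ∎

## 4. The Schauder estimate

**Proposition 3.** *Let $\omega$ be Dini and $0<r<R\le1$. Let $w$ solve (N) or (D) in $B_R(y)$, where $y\in\Sigma$ in case (N). If $A,F\in C^{k,\omega}(B_R^+(y))$, then*
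$$\|w\|_{C^{k+1,J\omega}(B_r^+(y))}\le C\big(\|w\|_{L^2(B_R^+(y),\mu)}+\|F\|_{C^{k,\omega}(B_R^+(y))}\big),$$
*where $C$ depends on $n,\Lambda,a,k,\omega,r,R$ and a bound for $\|A\|_{C^{k,\omega}}$.*

Together with Lemma 1(a), this proves **Theorem A**.

*Proof.* Normalize the bracket on the right to be at most $1$.

**The case $k=0$.** Fix any $z\in B_r^+(y)$. For $i\ge0$ put
$$r_i=2^{-i-1}(R-r),\qquad\mathcal B_i=B_{r_i}(z),\qquad\omega_i=\omega(r_i),\qquad E_i=1+\|\nabla w\|_{\mathcal B_i}.$$
Caccioppoli's inequality gives $E_0\le C$. Since $\omega(t)t^{-\alpha}$ is nonincreasing,
$$\sum_{i\ge m}\omega_i\le2J\omega(r_m),\qquad\sum_{i<m}\frac{r_m}{r_i}\,\omega_i\le\omega_m\sum_{i<m}\Big(\frac{r_m}{r_i}\Big)^{1-\alpha}\le C\omega_m.\tag{6}$$

Let $w_i\in w+H_0(\mathcal B_i)$ be the solution in $\mathcal B_i$ with the constant data $A(z),F(z)$. Test the equations of $w$ and $w_i$ with $w-w_i$ and subtract. This gives
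$$\|\nabla w-\nabla w_i\|_{\mathcal B_i}\le\Lambda\,\|(A-A(z))\nabla w+F-F(z)\|_{\mathcal B_i}\le C\omega_iE_i.\tag{7}$$

The difference $h_i=w_{i+1}-w_i$ is a solution in $\mathcal B_{i+1}$ with data $A(z),0$. By (2) and (7), $\|\nabla h_i\|_{\mathcal B_{i+1}}\le C\omega_iE_i$. Lemma 2 gives
$$|\nabla h_i|+r_i|D^2h_i|\le C\omega_iE_i\quad\text{in }\mathcal B^+_{i+2}.\tag{8}$$
Lemma 2 also applies to $w_0+A(z)^{-1}F(z)\cdot x$ in case (N), and to $w_0$ itself in case (D). Hence $|\nabla w_0|+|D^2w_0|\le C$ in $\mathcal B_1^+$.

Since $w_m=w_0+\sum_{i<m}h_i$, estimates (2), (7) and (8) yield
$$E_{m+1}\le C+C\sum_{i\le m}\omega_iE_i .$$
By the discrete Gronwall inequality and (6),
$$E_m\le C\prod_{i\ge0}(1+C\omega_i)\le C\qquad\text{for all }m.$$

Therefore the series $\xi(z)=\nabla w_0(z)+\sum_{i\geq0}\nabla h_i(z)$ converges, and $|\xi(z)|\le C$. In $\mathcal B_{m+1}^+$, the mean value theorem, (8) and (6) give
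$$|\nabla w_m-\xi(z)|\le Cr_m+C\sum_{i<m}\frac{r_m}{r_i}\,\omega_i+C\sum_{i\ge m}\omega_i\le CJ\omega(r_m).$$
Combining this with (7) and (2), we obtain
$$\|\nabla w-\xi(z)\|_{B_\rho(z)}\le CJ\omega(\rho)\qquad(0<\rho\le r_1).\tag{9}$$

In particular, $\xi=\nabla w$ at Lebesgue points. If $z,\tilde z\in B_r^+(y)$ and $\rho=|z-\tilde z|\le r_1/2$, then (2) and (9) give
$$|\xi(z)-\xi(\tilde z)|\le C\|\nabla w-\xi(z)\|_{B_{2\rho}(z)}+\|\nabla w-\xi(\tilde z)\|_{B_\rho(\tilde z)}\le CJ\omega(\rho).$$
For more distant points, use $|\xi|\le C$. Finally, the bounds on $\nabla w$ and on $\|w\|_{L^2(\mu)}$ bound $w$ itself.

**The case $k\ge1$.** Assume the proposition for $k-1$ and all Dini moduli. We shrink the ball slightly each time we use it.

Since $A,F\in C^{k-1,\alpha}$, the hypothesis with the modulus $t^\alpha$ gives $w\in C^{k,\alpha}\subset C^{k,\omega}$. Hence $\partial_iF+(\partial_iA)\nabla w\in C^{k-1,\omega}$. By fact 3 and the hypothesis with the modulus $\omega$,
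$$\partial_iw\in C^{k,J\omega},\quad\text{and so}\quad\partial_iV\in C^{k-1,J\omega}\qquad(i<n).$$
Thus $G\in C^{k-1,J\omega}$, and (4) gives $\partial_nV_n\in C^{k-1,J\omega}$. So $V_n\in C^{k,J\omega}$, and (3) gives $\partial_nw\in C^{k,J\omega}$. Each step carries the corresponding norm bound. ∎

## 5. Proof of Theorem B

Normalize $\|v\|_{L^2(\Omega_R)}+\|f\|_{C^{k,\omega}}\le1$.

**Flattening.** The map $\Psi(x)=(x',d(x))$ is a $C^{k+1,\omega}$ diffeomorphism with Jacobian $1$. It preserves the form of the equations and replaces $A$ by $(D\Psi\,A\,D\Psi^T)\circ\Psi^{-1}$. This matrix is again symmetric, uniformly elliptic and of class $C^{k,\omega}$. We keep the names $A,u,v,f,g$.

Choose $\rho\le1/8$, depending on $R-r$, $L_1$ and $n$, so that $B_{8\rho}(y)\subset\Psi(B_R)$ for all $y\in\Psi(\Omega_r)$. In such a ball, $v$ solves (D) with the $C^{k,\omega}$ field $F=e_n\int_{y_n}^{x_n}f(x',t)\,dt$. The same holds for $u$ and $g$. Proposition 3 gives
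$$\|u\|_{C^{k+1,J\omega}(B^+_{4\rho}(y))}+\|v\|_{C^{k+1,J\omega}(B^+_{4\rho}(y))}\le C.\tag{10}$$
In particular, $u/d$ extends continuously to $\overline{\Omega_r}$. It is positive there, because $u>0$ in $\Omega_1$ and $\partial_\nu u<0$ on $\Gamma$. So $U=\Omega_r$ is admissible.

To prove (1), it suffices to bound $w$ in $C^{k+1,\sigma}$ within a fixed distance of each $y\in\Psi(U)$. Let $\delta\le\rho$ be a small constant, chosen below. If $y_n\ge\delta$, then $u(y)\ge\lambda\delta$, and (10) and the quotient rule give the bound.

**The equation for the ratio.** Let $y_n<\delta$ and $B=B_{3\delta}(y',0)$. By (10), the functions
$$\bar u=u/x_n=M_0\partial_nu,\qquad\bar v=v/x_n=M_0\partial_nv,\qquad q=\bar uf-\bar vg$$
are bounded in $C^{k,J\omega}(B^+)$. Since $\bar u(y)\ge\lambda$, we can fix $\delta$ so that $\bar u\ge\lambda/2$ in $B^+$. By the symmetry of $A$, in the sense of distributions in $B^+$,
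$$\operatorname{div}(u^2A\nabla w)=\operatorname{div}(uA\nabla v-vA\nabla u)=-x_nq=-\partial_n(x_n^2M_1q).$$
That is,
$$\operatorname{div}\big(x_n^2\,(\bar u^2A\nabla w+e_nM_1q)\big)=0\quad\text{in }B^+.\tag{11}$$

We check that $w$ solves (N) with $a=2$. Both $w=\bar v/\bar u$ and $x_n\nabla w=(\nabla v-w\nabla u)/\bar u$ are bounded. Let $\eta_\varepsilon=\eta(x_n/\varepsilon)$, where $\eta$ is smooth, $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Then $x_n\nabla\eta_\varepsilon$ is uniformly bounded and tends to $0$ pointwise.

By dominated convergence, $\eta_\varepsilon w\to w$ and $\eta_\varepsilon\phi\to\phi$ in the norm of $H(B)$, for every $\phi\in C_c^\infty(B)$. Since $\eta_\varepsilon w\in C^1(\overline{B^+})$, the first limit gives $w\in H(B)$. The second lets us test (11) with $\phi$.

**Conclusion.** The data in (11) belong to $C^{k,J\omega}$, the matrix $\bar u^2A$ is uniformly elliptic, and $J\omega$ is Dini. Proposition 3 bounds $w$ in $C^{k+1,\sigma}$ on $B^+_{2\delta}(y',0)\supset B_\delta^+(y)$. Composing with $\Psi$ proves (1).

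On $\Sigma$ we have $\nabla u=\bar u\,e_n$ and $M_1q=\bar u(f-gw)/2$. Lemma 1(a) therefore gives
$$2A\nabla w\cdot\nabla u+f-gw=0 .$$
This identity is invariant under the flattening. Since $\nabla u=(\partial_\nu u)\nu$ on $\Gamma$, it is the stated boundary condition. ∎

## 6. The constants: proof of Corollary C

Here we also use the De Giorgi–Moser inequalities [HL, Chapter 4]. Let $0\le h\in H^1(B_{2\rho})$, where $B_{2\rho}$ has any centre and $\rho\le1$. Put $\mathcal Lh=-\operatorname{div}(A\nabla h)$, and let $K\ge0$ and $\varepsilon>0$ be constants.

- *Harnack:* if $|\mathcal Lh|\le K$, then $\sup_{B_\rho}h\le C(\inf_{B_\rho}h+K)$.
- *Weak Harnack:* if $\mathcal Lh\ge0$, then $\rho^{-n}\int_{B_\rho}h\le C\inf_{B_\rho}h$.
- *Local boundedness:* if $\mathcal Lh\le K$, then $\sup_{B_\rho}h\le C_\varepsilon\big((\rho^{-n}\int_{B_{2\rho}}h^\varepsilon)^{1/\varepsilon}+K\big)$.

**Part (a).** By Theorem B, we only need lower bounds for $u/d$. We have $\partial_nu\ge cL_3$ on $\Gamma\cap B_{3/4}$, and (10) controls the modulus of continuity of $\nabla u$. Hence $u\ge cd$ on $\Omega_{2/3}\cap\{d<2\delta\}$, with $c,\delta$ depending on $L_2,L_3$.

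Suppose now that $g\ge0$, and let $x\in\Omega_{1/2}$ with $d(x)\ge\delta$. Follow the segment from $x$ towards $0$ up to the first point where $d=\delta$. Near that point, $u\ge c$ on a ball of fixed radius. The weak Harnack inequality along the segment gives $u(x)\ge c$. Thus $\lambda\ge c(L_2,L_3)$.

**Part (b), upper bounds.** We use the argument of [DS2] for the Carleson estimate. For $x\in\Omega_{3/5}$ and $0\le t\le1$, put $x_t=(1-t)x+\frac78te_n$. Since $|\nabla\gamma|\le1$,
$$\frac{d}{dt}\,d(x_t)\ge\frac78-x_n-|x'|\ge\frac78-\frac{3\sqrt2}5>\frac1{40}.$$
So $x$ is joined to $\frac78e_n$, and hence to $e_n/2$, by a Harnack chain of at most $C(1+|\log d(x)|)$ balls. With $K=v(e_n/2)+\|f\|_\infty$, it follows that $v\le CKd^{-N}$ in $\Omega_{3/5}$, for a controlled $N\geq1$. Hence
$$\int_{\Omega_{3/5}}(v/K)^{1/(2N)}\le C .$$

Extend $v$ by $0$ and $A$ by $I$ to $B_1$. Testing with $\phi\min(v/\tau,1)$, where $\phi\ge0$, and letting $\tau\to0$ shows that $\mathcal Lv\le K$ in $B_1$. Local boundedness gives $v\le CK$ in $\Omega_{11/20}$. In the same way, $u\le C$ there. Theorem B with $R=11/20$ now gives the estimate with $C=C(\lambda)$.

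**Part (b), lower bound for $\lambda$ when $g\ge0$.** By (10), $u\ge1/2$ on a ball of fixed radius around $e_n/2$. The weak Harnack inequality along the same chains gives
$$u\ge c(\tau)\quad\text{on }\Omega_{3/5}\cap\{d\ge\tau\},\qquad\text{for every }\tau>0.\tag{12}$$
Near $\Gamma$ we need a quantitative Hopf lemma (compare [AN]). We derive it from Proposition 3.

Let $\rho$ be small, and consider a point of $\Omega_{1/2}$ where $d<\rho/2$. Flatten, and move the boundary point below it to the origin. On $B_1^+$ put $u_\rho(x)=u(\rho x)$, $A_\rho(x)=A(\rho x)$ and
$$P=x_n(1-2|x|^2+\kappa x_n).$$
Fix $\kappa$ so large that $\operatorname{div}(A(0)\nabla P)\ge0$ in $B_1^+$. On $\partial B_1^+$ we have $P\le\kappa$, and $P\le0$ where $x_n\le1/\kappa$. So (12) gives $P\le C_\rho u_\rho$ on $\partial B_1^+$.

Let $\zeta\in H_0^1(B_1^+)$ solve
$$\operatorname{div}\big(A_\rho\nabla\zeta+(A_\rho-A(0))\nabla P\big)=0 .$$
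Then $P+\zeta$ is a subsolution and $u_\rho$ is a supersolution for the matrix $A_\rho$. By the maximum principle, $P+\zeta\le C_\rho u_\rho$ in $B_1^+$.

For $t\le1$,
$$\omega(\rho t)\log(1/\rho)\le\int_{\rho t}^t\frac{\omega(s)}s\,ds\le J\omega(t).$$
Hence $\|A_\rho-A(0)\|_{C^{0,J\omega}(B_1^+)}\le C/\log(1/\rho)$. The energy estimate and Proposition 3, with the Dini modulus $J\omega$, give $|\nabla\zeta|\le C/\log(1/\rho)$ in $B^+_{1/2}$. Fix $\rho$ so that this is at most $1/4$. Then
$$C_\rho\,u_\rho(te_n)\ge t(1-2t^2)-t/4\ge t/4\qquad(0<t<1/2).$$
Together with (12), this gives $\lambda\ge c$. ∎
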